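\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref,times}

\title[An eigenvalue proof for the (4,10,1/6) spherical code]{An eigenvalue proof of optimality and uniqueness of the (4,10,1/6) spherical code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\begin{abstract}
Bachoc and Vallentin used semidefinite programming to show that the
Petersen code is optimal and that it is the only $(4,10,1/6)$ spherical
code. We give a short proof which needs only the spectral theorem and
the polynomial $x^3-12x$. The argument extends to the spherical codes
coming from triangle-free strongly regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

An {\em $(n,N,t)$ spherical code} is a set of $N$ unit vectors in
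$\R^n$ whose pairwise inner products do not exceed $t$. It is {\em
optimal} if no set of $N$ unit vectors in $\R^n$ achieves a smaller
value of $t$.

The standard tool for proving optimality is the linear programming
bound, see Delsarte, Goethals, Seidel \cite{DGS} and Levenshtein
\cite{Lev}. A small example which escapes it is the {\em Petersen
code}, the $(4,10,1/6)$ spherical code given by the ten edge midpoints
of a regular $4$-simplex. Its optimality and uniqueness were
conjectured by Ballinger et al.\ \cite{BBCGKS} and established by
Bachoc and Vallentin \cite{BV}, who also showed that the linear
programming bound is not tight here. The purpose of this paper is to
give an elementary proof of their theorem.

\begin{theorem}
\label{main}
Every $(4,10,1/6)$ spherical code is the image of the Petersen code
under an orthogonal transformation, and the Petersen code is optimal.
\end{theorem}

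The earlier proofs known to us rest on semidefinite programming
bounds. The one in \cite{BV} uses a polynomial of degree $5$ in three
variables, found by computer. One has to verify that it has a positive
semidefinite expansion in matrix-valued zonal polynomials and that it
is nonpositive on a three-dimensional domain. Uniqueness then comes from
computing the three-point distance distribution and applying results
on designs and association schemes. Dostert, de Laat and Moustrou
\cite{DLM} obtained a certificate automatically, by rounding the output
of a solver. Cohn, de Laat and Leijenhorst \cite{CLL} used exact
certificates of this kind to complete the proof that all known
triangle-free strongly regular graphs give optimal codes.

We instead turn the Gram matrix of a code into a matrix $A$ with
nonnegative entries and zero diagonal. The signs of the entries give
$\trace A^3\geq 0$, while for the parameters $(4,10,1/6)$ the
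eigenvalues give $\trace A^3\leq 0$. Equality forces $A$ to be the
adjacency matrix of the Petersen graph.

The idea of comparing the trace of a shifted Gram matrix with the trace
of its cube is due to Rosenfeld \cite{Ros}. He used it for sets of
vectors in which every triple contains an orthogonal pair. Bezdek and
L\'angi \cite{BL} extended it to other angles, with the same matrix as
ours up to a scalar factor. Polyanskii \cite{Pol} used a Euclidean
version, including eigenvalue estimates like those in
Lemma~\ref{eigen}(b), and Bachoc, Bekker, Moustrou and de Oliveira Filho
\cite{BBMO} studied the case of equality for obtuse angles. In these
papers the trace of the cube vanishes by hypothesis. Bilyk et
al.\ \cite{BFGMPV} extended Rosenfeld's bound, by semidefinite
programming, to a sign condition on triples. What we add is the
observation that the sign of $\trace A^3$, which is known for every
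spherical code, is enough to determine the Petersen code.

Section~\ref{petersen} recalls the Petersen code and its graph,
Section~\ref{bounds} gives the eigenvalue bounds, and
Section~\ref{optuniq} contains the proof of Theorem~\ref{main}. No
result from the literature cited above is used. In Section~\ref{srg},
which is not needed for Theorem~\ref{main}, we apply the argument to
other triangle-free strongly regular graphs.

\section{The Petersen code and the Petersen graph}
\label{petersen}

We write $I$ for the identity matrix, $J$ for the all-ones matrix and
$\one$ for the all-ones vector. The Petersen code consists of the ten
vectors
\[
c_{\{i,j\}}=\sqrt{5/6}\,\big(e_i+e_j-\tfrac25\one\big),
\qquad 1\leq i<j\leq 5,
\]
in the $4$-dimensional space $\one^\perp\subseteq\R^5$. Since
$c_S\cdot c_T=(5|S\cap T|-4)/6$, they are unit vectors with pairwise
inner products $1/6$ and $-2/3$. Joining the pairs with inner product
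$-2/3$ gives the Petersen graph. As in \cite{BV}, we shall recognize
this graph from the following classical fact (see \cite{HS}).

\begin{lemma}
\label{graph}
Up to isomorphism there is at most one $3$-regular triangle-free graph
on $10$ vertices in which every two distinct nonadjacent vertices have
exactly one common neighbor.
\end{lemma}

\begin{proof}
Fix a vertex and let $v_1,v_2,v_3$ be its neighbors. Each of the six
other vertices is adjacent to exactly one $v_i$, and each $v_i$ is
adjacent to two of them. So the six vertices induce a $2$-regular
triangle-free graph, that is, a hexagon. The two neighbors of $v_i$ on
the hexagon are not adjacent and have no common neighbor besides $v_i$,
so they are opposite. This determines the graph.
\end{proof}

\section{Eigenvalue bounds}
\label{bounds}

Let $C=\{c_1,\ldots,c_N\}$ be an $(n,N,t)$ spherical code with $N>n$
and $0<t<1$, and let $G=(c_i\cdot c_j)$ be its Gram matrix. Define
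\begin{equation}
\label{defA}
A=A(C)=I+\frac{tJ-G}{1-t}.
\end{equation}
This symmetric matrix has zero diagonal, and its other entries
$(t-c_i\cdot c_j)/(1-t)$ are nonnegative.

\begin{lemma}
\label{eigen}
Let $\lambda_1\geq\cdots\geq\lambda_N$ be the eigenvalues of $A$.
\begin{enumerate}
\item[(a)] We have $\trace A=0$ and $\trace A^3\geq0$. If
$\trace A^3=0$, then $(A^2)_{ij}=0$ whenever $A_{ij}\neq0$.
\item[(b)] We have $\lambda_2\leq 1\leq\lambda_{N-n}$.
\item[(c)] We have $\lambda_1\leq 1+Nt/(1-t)$. If equality holds, then
$A\one=\lambda_1\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the diagonal of $A$ is zero and all terms of
$\trace A^3=\sum_{i,j}A_{ij}(A^2)_{ij}$ are nonnegative.

Let $w_1,\ldots,w_N$ be orthonormal eigenvectors for
$\lambda_1,\ldots,\lambda_N$. For every unit vector $u\in\R^N$,
\begin{equation}
\label{form}
u^{\mathsf T}Au=1+\frac{t}{1-t}\Big(\sum_i u_i\Big)^2
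-\frac{1}{1-t}\Big\|\sum_i u_ic_i\Big\|^2 .
\end{equation}
The span of $w_1,w_2$ contains a unit vector with $\sum_iu_i=0$, and
for it $\lambda_2\leq u^{\mathsf T}Au\leq1$. The span of
$w_{N-n},\ldots,w_N$ has dimension $n+1$, so it contains a unit vector
with $\sum_iu_ic_i=0$, and for it
$\lambda_{N-n}\geq u^{\mathsf T}Au\geq1$. This proves (b).

For (c) take $u=w_1$ in \eqref{form}. By the Cauchy--Schwarz inequality
$(\sum_iu_i)^2\leq N$, with equality only if $u$ is a multiple of
$\one$.
\end{proof}

\section{Proof of optimality and uniqueness}
\label{optuniq}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be a $(4,10,1/6)$ spherical code and let $A=A(C)$. By
Lemma~\ref{eigen}(b) and (c),
\[
1\leq\lambda_1\leq3,\qquad
\lambda_2=\cdots=\lambda_6=1,\qquad
\lambda_7,\ldots,\lambda_{10}\leq1 .
\]
The polynomial $p(x)=x^3-12x$ satisfies $p(1)=-11$ and
\begin{align*}
p(x)&=-9+(x-3)(x^2+3x-3)\leq-9 &&\text{for } 1\leq x\leq3,\\
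p(x)&=16+(x+2)^2(x-4)\leq16 &&\text{for } x\leq1,
\end{align*}
with equality only at $x=3$ and at $x=-2$, respectively. Hence, by
Lemma~\ref{eigen}(a),
\begin{equation}
\label{key}
0\leq\trace A^3=\sum_{i=1}^{10}p(\lambda_i)\leq-9-5\cdot11+4\cdot16=0 .
\end{equation}
So $\trace A^3=0$, $\lambda_1=3$ and
$\lambda_7=\cdots=\lambda_{10}=-2$.

By Lemma~\ref{eigen}(c) we have $A\one=3\cdot\one$. The matrix
$(A-I)(A+2I)$ therefore multiplies $\one$ by $10$ and vanishes on
$\one^\perp$. So it equals $J$, that is,
\begin{equation}
\label{moore}
A^2+A=2I+J .
\end{equation}
If $A_{ij}\neq0$, then $i\neq j$ and, by Lemma~\ref{eigen}(a),
$(A^2)_{ij}=0$, so \eqref{moore} gives $A_{ij}=1$. Thus $A$ is the
adjacency matrix of a graph. By \eqref{moore} this graph is
$3$-regular, adjacent vertices have no common neighbor, and distinct
nonadjacent vertices have exactly one.

By Lemma~\ref{graph} the matrix $A$, and with it the Gram matrix
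$G=(J+5I-5A)/6$, is the same for all $(4,10,1/6)$ spherical codes up to
the numbering of the points. A Gram matrix determines its vectors up to
an orthogonal transformation, so uniqueness follows.

Finally, a $(4,10,t')$ spherical code with $t'<1/6$ would be a
$(4,10,1/6)$ spherical code in which the inner product $1/6$ does not
occur. By uniqueness there is no such code.
\end{proof}

We add three remarks.

\medskip

The choice of $p$ requires no search. Since $\trace A=0$, we may add any
multiple of $x$ to $x^3$. We take the one which puts a local maximum
at $-2$, the smallest eigenvalue of the Petersen graph.

\medskip

The bound $N\leq10$ for $(4,N,1/6)$ spherical codes, also proved in
\cite{BV}, follows at once. The points of the Petersen code sum to
zero. So in a code with $11$ points any ten of them would sum to zero,
and all the points would coincide.

\medskip

Up to a positive factor, $\trace A^3$ is the sum of
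$(t-c\cdot c')(t-c\cdot c'')(t-c'\cdot c'')$ over all triples of
distinct points of $C$. So \eqref{key}, like the bound in \cite{BV},
uses information about triples which the linear programming bound does
not see.

\section{Triangle-free strongly regular graphs}
\label{srg}

We now turn to the class of graphs singled out in \cite{CLL}. Let
$\Gamma$ be a strongly regular graph with parameters $(N,k,0,\mu)$,
where $k\geq3$ and $0<\mu<k$. Its adjacency matrix $B$ satisfies
\begin{equation}
\label{srgeq}
B^2+\mu B=(k-\mu)I+\mu J .
\end{equation}
The eigenvalues of $B$ on $\one^\perp$ are the roots $r>0$ and
$s=-r-\mu$ of $x^2+\mu x-(k-\mu)$.

We recall why $r$ is an integer. Otherwise $r$ and $s$ would be
algebraic conjugates with equal multiplicities, and $\trace B=0$ would
give $2k=\mu(N-1)$. Applying \eqref{srgeq} to $\one$ gives
$\mu(N-1)=k(k+\mu-1)$, so we would have $k+\mu=3$, which is excluded.
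Hence $r\geq1$ and
\begin{equation}
\label{klarge}
k=r^2+\mu r+\mu\geq r+2\mu .
\end{equation}

Let $n$ be the multiplicity of $s$, and define $t\in(0,1)$ by
$t/(1-t)=(k-r)/(Nr)$. The matrix $tJ+(1-t)(I-B/r)$ has ones on the
diagonal. It vanishes on $\one$ and on the eigenspace of $r$, and it
acts as a positive scalar on the eigenspace of $s$. So it is the Gram
matrix of an $(n,N,t)$ spherical code, called the {\em spectral
embedding} of $\Gamma$.

\begin{theorem}
\label{general}
The spectral embedding of $\Gamma$ is optimal. Every $(n,N,t)$
spherical code is the spectral embedding of a strongly regular graph
with parameters $(N,k,0,\mu)$.
\end{theorem}

\begin{proof}
Let $C$ be an $(n,N,t)$ spherical code and let $M=rA(C)$. By
Lemma~\ref{eigen} the largest eigenvalue of $M$ lies in $[r,k]$, the
next $N-n-1$ equal $r$, and the last $n$ are at most $r$. For
$p(x)=x^3-3s^2x$ we have
\begin{align*}
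p(x)-p(k)&=(x-k)(x^2+kx+k^2-3s^2),\\
p(x)-p(s)&=(x-s)^2(x+2s).
\end{align*}
For $x\geq r$, inequality \eqref{klarge} gives
\[
x^2+kx+k^2\geq r^2+r(r+2\mu)+(r+2\mu)^2=3s^2+\mu^2>3s^2,
\]
and for $x\leq r$ we have $x+2s<0$. So $p$ has its unique maximum on
$[r,k]$ at $k$, and its unique maximum on $(-\infty,r]$ at $s$.
Therefore
\[
0\leq\trace M^3=\trace p(M)\leq p(k)+(N-n-1)p(r)+np(s)=\trace p(B)=0,
\]
where the last equality holds because $\Gamma$ has no loops and no
triangles.

It follows that $\trace M^3=0$ and that $M$ has the same spectrum as
$B$. By Lemma~\ref{eigen}(c) we have $M\one=k\one$, so $M$ satisfies
\eqref{srgeq} as well. Lemma~\ref{eigen}(a) now shows that every nonzero
entry of $M$ equals $1$. Hence $M$ is the adjacency matrix of a strongly
regular graph with parameters $(N,k,0,\mu)$, and by \eqref{defA} the
code $C$ is its spectral embedding. This graph is not complete, so the
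inner product $t$ occurs in $C$. Optimality follows as before.
\end{proof}

For the Hoffman--Singleton graph, the Gewirtz graph and the $M_{22}$
graph we recover, without a computer, the optimality of the
$(21,50,1/21)$, $(20,56,1/15)$ and $(21,77,1/12)$ spherical codes, which
was first proved in \cite{CLL}. Theorem~\ref{general} also covers
parameters for which no graph is known. For example, a
$(1520,3250,1/456)$ spherical code exists if and only if there is a
Moore graph of valency $57$ and diameter $2$. Here only the parameters
enter the argument, since $\trace p(B)=0$ can be checked directly from
the prescribed eigenvalues $57$, $7$, $-8$ and their multiplicities
$1$, $1729$, $1520$.

\end{document}
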